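\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title{The reach of local occupancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davies, Kang, Pirot and Sereni derived many bounds on independent sets and colourings from one inequality for the hard-core model, called local occupancy. They left open whether the recently proved conjecture of Ajtai, Erd\H{o}s, Koml\'os and Szemer\'edi can be derived in this way. We show that it cannot. For every clique number and maximum degree, we determine up to an absolute constant the best bound that local occupancy gives.

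The obstruction lies in the model itself. At every fugacity there are $K_4$-free graphs of maximum degree $\Delta$ on which the model has a state of density $O(\log\Delta/(\Delta\log\log\Delta))$ that survives the resampling of linear-sized sets for exponentially long. Shearer's bound of 1995 is therefore sharp for such states. At equilibrium the loss disappears. There we prove that the minimum free energy has a leading constant for every clique number, and that this constant determines the minimum independence ratio to within a factor of~$4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Shearer~\cite{She83}, sharpening Ajtai, Koml\'os and Szemer\'edi~\cite{AKS80}, proved that a triangle-free graph with $n$ vertices and average degree $d$ has an independent set of size $(1-o(1))n\log d/d$. Ajtai, Erd\H{o}s, Koml\'os and Szemer\'edi~\cite{AEKS81} conjectured that the same order is guaranteed whenever the clique number $\omega$ is bounded. For three decades the best result was another theorem of Shearer~\cite{She95}, which gives
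\begin{equation}\label{eq:shearer}
\alpha(G)=\Omega\left(\frac{n\log d}{\omega d\log\log d}\right).
\end{equation}
Its proof takes a uniformly random independent set and resamples it around one vertex.

Davies, Kang, Pirot and Sereni~\cite{DKPS}, building on~\cite{DJPR18}, isolated the inequality behind such arguments and named it local occupancy. They showed that it yields fractional colourings and, in a stronger form, list and correspondence colourings. For graphs of maximum degree $\Delta$ and clique number $\omega$ they obtained colourings with
\begin{equation}\label{eq:dkps}
O\left(\min\left\{\frac{\omega\Delta\log\log\Delta}{\log\Delta},\ \Delta\sqrt{\frac{\log\omega}{\log\Delta}}\right\}\right)
\end{equation}
colours, improving the constants in results of Johansson and of Bonamy, Kelly, Nelson and Postle~\cite{BKNP22}.

The conjecture was proved in 2026~\cite{Ope26} by optimising a potential over vertex weights. Kang~\cite{Kan26} refined the argument to give $\alpha(G)=\Omega(n\log d/(\omega d))$; see also~\cite{DDMNS26}. In a note added to~\cite{DKPS}, the authors observe that the new method does not establish a local occupancy property, and leave open whether one holds. Here we settle this for all $\omega$ and $\Delta$, and explain the answer through the behaviour of the hard-core model.

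Our results stop short of the central problem of the area, the factor of $2$ between Shearer's triangle-free bound and random graphs. They make no progress on it.

\subsection{Results on local occupancy}

The \emph{hard-core model} $\mu_{G,\lam}$ at fugacity $\lam>0$ gives each independent set $I$ of $G$ probability $\lam^{|I|}/Z_G(\lam)$, where $Z_G(\lam)=\sum_I\lam^{|I|}$. Following~\cite{DKPS}, it has \emph{local $(\beta,\gamma)$-occupancy} if
\begin{equation}\label{eq:strong}
\beta\,\frac{\lam}{1+\lam}\,\frac1{Z_F(\lam)}+\gamma\,\frac{\lam Z_F'(\lam)}{Z_F(\lam)}\ge1
\end{equation}
for every vertex $u$ and every subgraph $F$ of $G[N(u)]$. This implies that a sample $\bI$ from $\mu_{G,\lam}$ satisfies
\begin{equation}\label{eq:weak}
\beta\,\PP(u\in\bI)+\gamma\,\EE|\bI\cap N(u)|\ge1
\end{equation}
for every $u$. It also implies that the fractional chromatic number of $G$, and hence $n/\alpha(G)$, is at most $\beta+\gamma\Delta$~\cite{DKPS}. The aim is thus to make $\beta+\gamma\Delta$ small.

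Let $\cG(\omega,\Delta)$ be the class of graphs with clique number at most $\omega$ and maximum degree at most $\Delta$. Let $a=a(\omega,\Delta)$ be the least positive integer such that
\[
a\log\binom{a+\omega}{a}\ge\log\Delta.
\]

\begin{theorem}\label{thm:local}
There are absolute constants $c,C>0$ such that the following statements hold for all $\omega\ge3$ and $\Delta\ge2$.
\begin{enumerate}[(i)]
\item There are $\beta,\gamma>0$ with $\beta+\gamma\Delta\le C\Delta/a$ such that every graph in $\cG(\omega,\Delta)$ has local $(\beta,\gamma)$-occupancy at fugacity $1$.
\item If $\lam,\beta,\gamma>0$ are such that \eqref{eq:weak} holds at every vertex of every graph in $\cG(\omega,\Delta)$, then $\beta+\gamma\Delta\ge c\Delta/a$.
\end{enumerate}
\end{theorem}

Part (i) gives the stronger inequality \eqref{eq:strong}, while part (ii) assumes only \eqref{eq:weak} and lets $\lam$ depend arbitrarily on $\omega$ and $\Delta$. Since $\log\binom{x+y}{x}\asymp x\log(ey/x)$ for $1\le x\le y$, the optimal order is
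\[
\frac{\Delta}{a}\asymp
\begin{cases}
\displaystyle\frac{\omega\Delta}{\log\Delta}\,\log\frac{e\log\Delta}{\omega^2}&\text{if }\omega\le\sqrt{\log\Delta},\\[3mm]
\displaystyle\Delta\sqrt{\frac{\log(e\omega^2/\log\Delta)}{\log\Delta}}&\text{if }\sqrt{\log\Delta}\le\omega\le\Delta.
\end{cases}
\]
In particular, the factor $\log\log\Delta$ cannot be removed even for $K_4$-free graphs. The first term of \eqref{eq:dkps} is optimal for the method when $\omega\le(\log\Delta)^{1/2-\eps}$, and the second is optimal when $\omega\ge(\log\Delta)^{1/2+\eps}$. In the window between these ranges, part (i) improves the fractional form of \eqref{eq:dkps}.

One might hope to do better by resampling a larger region than a neighbourhood. Our main result excludes this, even for regions of linear size. For $X\subseteq V(G)$ and a distribution $\nu$ on independent sets, write $\nu P_X$ for the distribution obtained by keeping $\bI\setminus X$ and redrawing $\bI\cap X$ from its conditional law under $\mu_{G,\lam}$.

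\begin{theorem}\label{thm:meta}
There is an absolute constant $C$ such that the following holds for all $\omega\ge3$, $\Delta\ge2$ and $\lam>0$, with $\eta=1/(50\Delta^3)$. For arbitrarily large $n$ there are an $n$-vertex graph $G\in\cG(\omega,\Delta)$ and a distribution $\nu$ on its independent sets such that
\[
\EE_\nu|\bI|\le\frac{Can}{\Delta}
\qquad\text{and}\qquad
\TV(\nu P_X,\nu)\le e^{-\eta n}\quad\text{whenever }|X|\le\eta n.
\]
\end{theorem}

Thus an argument that uses only the spatial Markov property on sets of size $o(n)$, and tolerates exponentially small errors, cannot improve the order of \eqref{eq:shearer} for fixed $\omega$. There is also an algorithmic consequence. Start Glauber dynamics from $\nu$, or any block dynamics whose blocks have size at most $\eta n$ and are chosen independently of the current state. After $T$ steps its law is within $Te^{-\eta n}$ of $\nu$. This complements work of Liu, Mohanty, Raghavendra, Rajaraman and Wu~\cite{LMRRW24} and of Davies and Tan~\cite{DT26}, who show that such dynamics find large independent sets in locally sparse graphs without having to mix.

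\subsection{Results at equilibrium}

The state in Theorem~\ref{thm:meta} is far from $\mu_{G,\lam}$. To describe the model at equilibrium, define
\[
f_\omega(d)=\inf_G\frac{\log Z_G(1)}{|V(G)|}
\qquad\text{and}\qquad
\iota_\omega(d)=\inf_G\frac{\alpha(G)}{|V(G)|},
\]
where $G$ ranges over the graphs with clique number at most $\omega$ and average degree at most $d$.

\begin{theorem}\label{thm:limit}
For every $\omega\ge2$, the limit
\[
c_\omega=\lim_{d\to\infty}\frac{d\,f_\omega(d)}{\log^2d}
\]
exists and lies in $(0,\infty)$. Moreover, as $d\to\infty$,
\[
(c_\omega-o(1))\frac{\log d}{d}\le\iota_\omega(d)\le(4c_\omega+o(1))\frac{\log d}{d}.
\]
The same lower bound holds for the expected density of a uniformly random independent set.
\end{theorem}

For triangle-free graphs it is known that $c_2=1/2$~\cite{DJPR18,BHK25}, and then $4c_2=2$ is the constant of the random regular graph. For $\omega\ge3$ we use~\cite{Ope26} only to see that $c_\omega\neq0$. The new content is the existence of the limit and the upper bound on $\iota_\omega$. Both come from a construction that turns a graph with few independent sets into graphs of every sufficiently large degree with few, or with small, independent sets.

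Theorems~\ref{thm:meta} and~\ref{thm:limit} together account for the factor $\log\log\Delta$. For fixed $\omega\ge3$ and $\lam=1$, it is the order of the ratio between the least equilibrium density and the least density of a metastable state.

\subsection{Organisation}

Section~\ref{sec:prelim} collects notation and standard tools. Section~\ref{sec:upper} proves Theorem~\ref{thm:local}(i). Section~\ref{sec:cage} constructs Ramsey graphs with many independent sets, which Section~\ref{sec:meta} uses to prove Theorem~\ref{thm:meta} and Theorem~\ref{thm:local}(ii). Section~\ref{sec:limit} proves Theorem~\ref{thm:limit}, and Section~\ref{sec:conc} lists some questions.

\section{Notation and preliminaries}\label{sec:prelim}

Logarithms are natural. The function $a(\omega,\Delta)$ is nondecreasing in $\Delta$, and $a(\omega,\Delta)\le1+\log\Delta$.

\subsection{The hard-core model}

The spatial Markov property says that, given $\bI\setminus X$, the set $\bI\cap X$ follows the hard-core model on $G[X\setminus N(\bI\setminus X)]$. Also $\mu_{G,\lam}P_X=\mu_{G,\lam}$ for every $X$.

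Let $F$ have $y\ge1$ vertices, and let $m$ be the average size of its independent sets. Subadditivity of entropy gives the bound of Shearer~\cite{She95} (see also~\cite{DKPS})
\begin{equation}\label{eq:entropy}
\log Z_F(1)\le m\log(ey/m).
\end{equation}
At most half of the independent sets are empty, so $m\ge1/2$.

\subsection{Blow-ups}\label{sub:blowup}

The \emph{$b$-fold blow-up} of $G$ replaces each vertex by a class of $b$ nonadjacent copies. It has the same clique number as $G$, and its degrees are $b$ times as large. Under the hard-core model on the blow-up at fugacity $\lam$, the set of occupied classes follows the hard-core model on $G$ at fugacity $\lam'=(1+\lam)^b-1$.

We will take $b=\lceil1/\lam\rceil$, so that $1\le b\lam<1+\lam$. Then $\lam'\ge1$. Given the set of occupied classes, the expected number of vertices chosen from each of them is
\[
\frac{b\lam/(1+\lam)}{1-(1+\lam)^{-b}}\le2.
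\]

\section{Local occupancy with bounded clique number}\label{sec:upper}

We combine \eqref{eq:entropy} with a count of independent sets by Ramsey's theorem, as in~\cite{BKNP22,DKPS}. The only change is that we apply Ramsey's theorem at the single scale $a$.

\begin{proof}[Proof of Theorem~\ref{thm:local}(i)]
Let $F$ be a subgraph of a neighbourhood, so that $F$ has no clique of size $\omega$. Let $y$ be its number of vertices and $m$ the average size of its independent sets. If $a=1$, take $\beta=\gamma=2$. The first term of \eqref{eq:strong} is then $1$ when $y=0$, and the second is at least $1$ otherwise.

Suppose that $a\ge2$, and put $R=\binom{a+\omega}{a}\ge10$. We have $R\le\binom{a-1+\omega}{a-1}^2$, so the minimality of $a$ gives
\begin{equation}\label{eq:R}
\log R\le\frac{2\log\Delta}{a-1}\le\frac{4\log\Delta}{a}.
\end{equation}
Take $\beta=2\sqrt\Delta$ and $\gamma=24/a$, so that $\beta+\gamma\Delta=O(\Delta/a)$. If $Z_F(1)\le\sqrt\Delta$, then the first term of \eqref{eq:strong} is at least $1$. It remains to show that $m\ge a/24$ when $Z_F(1)>\sqrt\Delta$. By \eqref{eq:entropy} and $m\ge1/2$,
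\[
m\ge\frac{\log Z_F(1)}{\log(2ey)}.
\]
If $y\le R^2$, this is at least $\log\Delta/(6\log R)$, which is at least $a/24$ by \eqref{eq:R}.

Now let $y>R^2$. By the bound of Erd\H{o}s and Szekeres~\cite{ES35}, any $R$ vertices of $F$ include an independent set of size $a$. Double counting gives
\[
Z_F(1)\ge\binom ya\Big/\binom Ra\ge(y/R)^a\ge y^{a/2}.
\]
Hence $m\ge a\log y/(2\log(2ey))\ge a/4$.
\end{proof}

\section{Ramsey graphs with many independent sets}\label{sec:cage}

For the lower bound we need a neighbourhood that is very unlikely to be empty, although it can hold only $O(a)$ vertices of an independent set. We obtain it by the deletion method of Erd\H{o}s, with one choice of parameters for all $\omega$.

\begin{lemma}\label{lem:cage}
There are absolute constants $C_1$ and $\Delta_0\ge10$ such that the following holds for all $\omega\ge3$ and $\Delta\ge\Delta_0$. There is a $K_\omega$-free graph $F$ on at most $\Delta/2$ vertices with $\alpha(F)\le C_1a(\omega,\Delta)$ that has at least $\Delta^5$ independent sets of size at least~$2$.
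\end{lemma}

\begin{proof}
Let $a=a(\omega,\Delta)$ and $R=\binom{a+\omega}{a}$, and put $y=\lfloor\min\{R,\Delta^2\}^{1/3}\rfloor$. Since $\log\Delta\le a\log R\le R\log R$, we have $y\to\infty$ as $\Delta\to\infty$, uniformly in $\omega$. All estimates below are uniform in $\omega$ too. For large $\Delta$ we have
\begin{equation}\label{eq:y}
\log y\ge\frac{\log\Delta}{4a}.
\end{equation}
Set
\[
p=y^{-4/(2\omega-1)},\qquad q=1-p,\qquad j=\left\lceil\frac{\log y}{20\log(1/q)}\right\rceil,
\]
so that $q^j\le y^{-1/20}\le q^{j-1}$. As $\log(1/q)\ge p\ge y^{-4/5}$, we have $j\le y^{0.81}$.

We claim that $j\le a$. This is clear if $j=1$. If $j\ge2$, then
\[
\binom{j+\omega}{j}\le p^{-\omega}q^{-j}\le p^{-\omega}q^{-2(j-1)}\le y^{12/5+1/10}<R,
\]
and so $j<a$.

With probability $1-o(1)$, the random graph $G(y,p)$ has the following three properties.
\begin{enumerate}[(a)]
\item It has at most $y^{0.7}$ copies of $K_\omega$. Indeed, their expected number is at most $y^\omega p^{\binom\omega2}=y^{\omega/(2\omega-1)}\le y^{3/5}$.
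\item It has no independent set of size $k=60j+1$. Indeed, their expected number is at most $(yq^{30j})^k\le y^{-k/2}$.
\item Every set of fewer than $j$ vertices has at least $y^{0.95}/4$ common non-neighbours outside it. Indeed, for a given set this number is binomial with mean at least $(y-j)q^{j-1}\ge y^{0.95}/2$. The Chernoff bound gives failure probability at most $\exp(-y^{0.95}/16)$, and there are at most $y^j\le\exp(y^{0.81}\log y)$ sets.
\end{enumerate}
Fix such a graph and delete one vertex from each copy of $K_\omega$. The resulting graph $F_0$ is $K_\omega$-free and has $\alpha(F_0)\le60j$. Each of its independent sets of size less than $j$ extends in at least $y^{0.95}/4-y^{0.7}\ge y^{0.91}$ ways. It therefore has at least $y^{0.91j}/j!\ge y^{j/10}$ independent sets of size $j$.

Let $F$ be the disjoint union of $t=\lceil200a/j\rceil$ copies of $F_0$. Then $200a\le tj\le201a$, so $\alpha(F)\le60\cdot201a$. By \eqref{eq:y}, the number of independent sets of size $tj$ is at least $y^{20a}\ge\Delta^5$. Finally, $F$ has at most $200a\Delta^{2/3}\le\Delta/2$ vertices when $\Delta$ is large.
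\end{proof}

\section{Metastable states}\label{sec:meta}

We place copies of $F$ at the vertices of a sparse random multigraph, and let its edges become vertices that compete with them. Once almost every copy is occupied, almost all the competitors are blocked. The estimate that keeps them blocked is a bottleneck argument of the kind used by Dyer, Frieze and Jerrum~\cite{DFJ02}.

\begin{lemma}\label{lem:skeleton}
Let $d\ge2$ and $\delta=1/(50d^2)$. For every sufficiently large even $N$, there is a loopless $d$-regular multigraph on $N$ vertices in which every set $S$ with $|S|\le\delta N$ spans at most $2|S|$ edges.
\end{lemma}

\begin{proof}
Take the union of $d$ independent uniformly random perfect matchings. Fix a set $S$ of size $s$ with $1\le s\le\delta N$, and expose the partners of its vertices one at a time. There are at most $sd$ exposures, and each falls in $S$ with conditional probability at most $s/(N-2s)\le2s/N$. The probability that some set of size $s$ spans at least $2s$ edges is thus at most
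\[
\binom Ns\binom{sd}{2s}\left(\frac{2s}N\right)^{2s}\le\left(\frac{e^3d^2s}{N}\right)^s.
\]
This is at most $2^{-s}$, and it tends to $0$ for each fixed $s$. Its sum over $s$ therefore tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
Put $b=\lceil1/\lam\rceil$, $D=\lfloor\Delta/b\rfloor$ and $\lam'=(1+\lam)^b-1\ge1$. If $D<\Delta_0$, then $\min\{1,\lam\}\le2\Delta_0/\Delta$, and we may take $G$ edgeless and $\nu=\mu_{G,\lam}$. So assume that $D\ge\Delta_0$.

\smallskip\noindent\emph{The graph.}
Let $F$ be given by Lemma~\ref{lem:cage} for $\omega$ and $D$. Let $\Gamma$ be given by Lemma~\ref{lem:skeleton} with $d=\lfloor D/2\rfloor$. Form $G_0$ by taking a copy $F_x$ of $F$ for each vertex $x$ of $\Gamma$, and a \emph{hub} adjacent to all of $F_x\cup F_y$ for each edge $xy$ of $\Gamma$.

A clique of $G_0$ contains at most one hub and meets at most one copy of $F$, so it has size at most $\omega$. Since $|V(F)|\le D/2$, all degrees in $G_0$ are at most $D$. Hence the $b$-fold blow-up $G$ of $G_0$ lies in $\cG(\omega,\Delta)$. It has $n=bN(|V(F)|+d/2)$ vertices. Using $d\ge D/3$ and $bD\ge\Delta/2$, we get
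\begin{equation}\label{eq:n}
N\Delta/12\le n\le N\Delta.
\end{equation}

\smallskip\noindent\emph{The state.}
For an independent set $I$ of $G$, let $S(I)$ be the set of vertices $x$ of $\Gamma$ such that $I$ misses the blow-up of $F_x$. Define
\[
\Omega=\{I:|S(I)|\le\delta N\},\qquad \nu=\mu_{G,\lam}(\,\cdot\mid\Omega).
\]
A hub can be occupied only if both ends of its edge lie in $S(I)$. So a member of $\Omega$ occupies at most $\alpha(F)N+2\delta N$ classes. The event $\Omega$ depends only on which classes are occupied. By Subsection~\ref{sub:blowup} and \eqref{eq:n},
\[
\EE_\nu|\bI|\le2(\alpha(F)+1)N\le24\bigl(C_1a(\omega,D)+1\bigr)\frac n\Delta.
\]
As $a(\omega,D)\le a(\omega,\Delta)$, this is the first assertion.

\smallskip\noindent\emph{The bottleneck.}
Put $\Lambda=Z_F(\lam')-1$. Since $\lam'\ge1$, Lemma~\ref{lem:cage} gives $\Lambda\ge(\lam')^2D^5$. The independent sets with $S(I)=S$ have total weight
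\[
\Lambda^{N-|S|}(1+\lam')^{e(S)},
\]
where $e(S)$ is the number of edges of $\Gamma$ spanned by $S$. Taking $S=\varnothing$ shows that $\Omega$ has weight at least $\Lambda^N$. For $\delta N/2<s\le\delta N$ it follows that
\[
\nu(|S(\bI)|=s)\le\binom Ns\left(\frac{(1+\lam')^2}{\Lambda}\right)^s
\le\left(\frac{2e}{\delta}\cdot\frac4{D^5}\right)^s
\le\left(\frac{100e}{D^3}\right)^s\le e^{-s}.
\]
Therefore
\begin{equation}\label{eq:band}
\nu(|S(\bI)|>\delta N/2)\le2e^{-\delta N/2}.
\end{equation}

From $d\le\Delta/2$ and \eqref{eq:n} we have $\delta N/2\ge2\eta n$. Let $|X|\le\eta n$. Since $\nu\le\mu_{G,\lam}/\mu_{G,\lam}(\Omega)$ pointwise and $P_X$ preserves $\mu_{G,\lam}$, we have $\nu P_X\le\nu$ on $\Omega$. Thus $\TV(\nu P_X,\nu)$ equals the probability that resampling $X$ leaves $\Omega$. Resampling changes $|S(\bI)|$ by at most $|X|\le\delta N/2$. By \eqref{eq:band}, that probability is at most $2e^{-2\eta n}\le e^{-\eta n}$ for large $N$.
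\end{proof}

\begin{remark}
The hubs may have small degree, but the argument does not rely on this. Adding edges between hubs can only decrease the weights that were bounded from above, and it leaves the weight of $S=\varnothing$ unchanged. Any such edges may be added, provided that the graph stays in $\cG(\omega,\Delta)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:local}(ii)]
Take $G$ and $\nu$ from Theorem~\ref{thm:meta}, with $n$ so large that $\Delta+1\le\eta n$. Fix a vertex $u$ and consider $\nu P_{N[u]}$. Given $\bI\setminus N[u]$, the set $\bI\cap N[u]$ follows the hard-core model on an induced subgraph of $G[N[u]]$ that contains $u$. That subgraph lies in $\cG(\omega,\Delta)$, so it satisfies \eqref{eq:weak} at $u$. Averaging shows that \eqref{eq:weak} holds under $\nu P_{N[u]}$. Consequently
\[
\beta\,\PP_\nu(u\in\bI)+\gamma\,\EE_\nu|\bI\cap N(u)|\ge1-(\beta+\gamma\Delta)e^{-\eta n}.
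\]
Summing over $u$ and dividing by $n$ gives
\[
(\beta+\gamma\Delta)\left(\frac{Ca}{\Delta}+e^{-\eta n}\right)\ge1.
\]
Now let $n\to\infty$.
\end{proof}

\section{The free energy at equilibrium}\label{sec:limit}

The construction in this section superposes many independent random blow-ups of one graph. Superposition as a way to exploit a shortage of independent sets goes back to Alon and R\"odl~\cite{AR05}; see also Sawin~\cite{Saw22}. To keep the clique number unchanged, we first take many disjoint copies of the graph.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Fix $\omega$ and drop it from the subscripts. Put $c=\liminf_{d\to\infty}d f(d)/\log^2d$. An $n$-vertex graph with independence number $\alpha$ has at most $(en/\alpha)^\alpha$ independent sets, and Tur\'an's theorem gives $\alpha\ge n/(d+1)$. Hence
\begin{equation}\label{eq:fiota}
f(d)\le\iota(d)\log\bigl(e(d+1)\bigr).
\end{equation}
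This yields the lower bound on $\iota(d)$. The lower bound on the expected density follows likewise from \eqref{eq:entropy}, because $x\log(e/x)$ increases on $(0,1]$. Random regular graphs give $\iota(d)=O(\log d/d)$~\cite{Bol81}, so \eqref{eq:fiota} also shows that $c$ is finite.

\smallskip\noindent\emph{The seed.}
Fix $\eps\in(0,1/2)$. Choose a large $d_0$ and a graph $G_0$ on $n_0$ vertices, with clique number at most $\omega$ and average degree at most $d_0$, such that
\[
\log Z_{G_0}(1)\le\varphi n_0,\qquad\text{where }\varphi=(c+\eps)\frac{\log^2d_0}{d_0}.
\]
Put $\rho=20(\log^3d_0)/d_0$ and $\ell=\log(1/\rho)$. We take $d_0$ large enough that
\[
\frac1{d_0}\le\varphi\le\frac{\log^3d_0}{d_0}\qquad\text{and}\qquad\ell\ge(1-\eps)\log d_0.
\]

Let $H$ be the disjoint union of $N$ copies of $G_0$, and write $h=Nn_0$. Let $p_k$ be the probability that $k$ independent uniform vertices of $H$, with repetitions allowed, span no edge. We claim that, for large $N$,
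\begin{equation}\label{eq:pk}
p_k\le\rho^ke^{\varphi h}\qquad\text{for all }k\ge0.
\end{equation}
Grouping sequences of vertices by their supports gives
\[
\sum_kp_k\frac{(h\log2)^k}{k!}=Z_H(1)\le e^{\varphi h},
\]
and hence $p_k\le(2k/h)^ke^{\varphi h}$. Put $k_0=\lceil h(\log^3d_0)/d_0\rceil\ge\varphi h$. For $k\le2k_0$ we obtain $p_k\le(\rho/e)^ke^{\varphi h}$. This proves \eqref{eq:pk} in that range, and shows that $p_k\le\rho^k$ when $k_0\le k\le2k_0$. For larger $k$, split the sequence into blocks of lengths between $k_0$ and $2k_0$. The blocks are independent, so again $p_k\le\rho^k$.

\smallskip\noindent\emph{The superposition.}
Let $\theta\in\{1,2\}$, let $d$ be large, and let $N\to\infty$ with $d$ fixed. Set
\[
m=\left\lceil\frac{\theta\log d}{\ell}\right\rceil,\qquad
n=\left\lfloor\frac{(1-\eps)dh}{md_0}\right\rfloor.
\]
Give each of $n$ vertices $m$ independent uniform labels from $V(H)$. Join two vertices if, for some $i$, their $i$th labels are adjacent in $H$, and call such an $i$ a \emph{witness} for the edge. Let $G$ be the resulting graph.

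The expected number of edges is at most $\binom n2md_0/h\le(1-\eps)dn/2$. By Markov's inequality, $G$ has at most $(1-\eps/2)dn/2$ edges with probability at least $\eps/2$.

Call a triangle \emph{mixed} if its edges can be given witnesses that are not all equal. In such an assignment, the edges with any one witness form a forest. Since $H$ has maximum degree at most $n_0$, a given triple with a given assignment occurs with probability at most $(n_0/h)^3$. The expected number of mixed triangles is therefore bounded as $N\to\infty$, and with probability $1-o(1)$ there are at most $\sqrt N$ of them.

A given $k$-set is independent with probability $p_k^m$. Put $\lam=d^{\theta-1}$, so that $\lam\rho^m\le1/d$. As $n/d\le h/d_0\le\varphi h$, inequality \eqref{eq:pk} gives
\[
\EE Z_G(\lam)\le(1+\lam\rho^m)^ne^{m\varphi h}\le e^{(m+1)\varphi h}.
\]
With probability $1-o(1)$, then, $\log Z_G(\lam)\le(m+2)\varphi h$.

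Fix an outcome with all three properties, and delete one vertex from each mixed triangle. For large $N$ the resulting graph $G'$ has $(1-o(1))n$ vertices and average degree at most $d$. All edges in a clique of $G'$ have a common witness, so the clique corresponds to a clique of $H$ of the same size. Thus $G'$ has clique number at most $\omega$. Substituting the values of $n$, $m$ and $\varphi$, we find that, as $d\to\infty$,
\begin{equation}\label{eq:amplified}
\frac{\log Z_{G'}(d^{\theta-1})}{|V(G')|}\le(1+o(1))\,\frac{\theta^2(c+\eps)}{(1-\eps)^3}\cdot\frac{\log^2d}{d}.
\end{equation}

\smallskip\noindent\emph{Conclusion.}
Taking $\theta=1$ in \eqref{eq:amplified} and letting $\eps\to0$ gives $\limsup_{d\to\infty}df(d)/\log^2d\le c$, so the limit exists. Taking $\theta=2$ and using $Z_{G'}(d)\ge d^{\alpha(G')}$ gives $\iota(d)\le(4c+o(1))\log d/d$. Finally, $\iota(d)=\Omega_\omega(\log d/d)$ by~\cite{AKS80} for $\omega=2$ and by~\cite{Ope26} for $\omega\ge3$. This forces $c>0$.
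\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{Vertex weights}

Theorems~\ref{thm:local} and~\ref{thm:meta} concern a common fugacity for all vertices, as in~\cite{DKPS}. In our examples the obstruction vanishes if the copies of $F$ are given fugacity $0$. The proofs in~\cite{Ope26,Kan26,DDMNS26} choose their vertex weights according to the graph, and so are not affected by it.

\subsection{Algorithms}

Theorem~\ref{thm:meta} traps Glauber dynamics from a specially chosen start. We do not know whether the dynamics started from the empty set finds an independent set of size $\Omega(n\log\Delta/\Delta)$ in every $K_4$-free graph in polynomial time. Nor do we know this for the random greedy algorithm.

\subsection{Leading constants}

We have not determined $c_\omega$ for any $\omega\ge3$. Theorem~\ref{thm:limit} also leaves open whether $d\,\iota_\omega(d)/\log d$ converges. For $\omega=2$ its limit points lie in $[1,2]$, and narrowing that interval remains the main problem.

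\begin{thebibliography}{99}

\bibitem{AEKS81} M.~Ajtai, P.~Erd\H{o}s, J.~Koml\'os and E.~Szemer\'edi. On Tur\'an's theorem for sparse graphs. \emph{Combinatorica} 1 (1981), 313--317.

\bibitem{AKS80} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. A note on Ramsey numbers. \emph{J. Combin. Theory Ser. A} 29 (1980), 354--360.

\bibitem{AR05} N.~Alon and V.~R\"odl. Sharp bounds for some multicolor Ramsey numbers. \emph{Combinatorica} 25 (2005), 125--141.

\bibitem{Bol81} B.~Bollob\'as. The independence ratio of regular graphs. \emph{Proc. Amer. Math. Soc.} 83 (1981), 433--436.

\bibitem{BKNP22} M.~Bonamy, T.~Kelly, P.~Nelson and L.~Postle. Bounding $\chi$ by a fraction of $\Delta$ for graphs without large cliques. \emph{J. Combin. Theory Ser. B} 157 (2022), 263--282.

\bibitem{BHK25} P.~Buys, J.~van den Heuvel and R.~J.~Kang. Triangle-free graphs with the fewest independent sets. Preprint, 2025.

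\bibitem{DDMNS26} E.~Davies, A.~Dhawan, A.~Methuku, H.~Nguyen and J.~Seo. Fractional colorings of $K_r$-free graphs with local demands. arXiv:2611.04297.

\bibitem{DJPR18} E.~Davies, M.~Jenssen, W.~Perkins and B.~Roberts. On the average size of independent sets in triangle-free graphs. \emph{Proc. Amer. Math. Soc.} 146 (2018), 111--124.

\bibitem{DKPS} E.~Davies, R.~J.~Kang, F.~Pirot and J.-S.~Sereni. Graph structure via local occupancy. arXiv:2003.14361, revised 2026.

\bibitem{DT26} E.~Davies and B.~Tan. Large independent sets via neighborhood block dynamics, Glauber dynamics, and local occupancy. arXiv:2611.02483.

\bibitem{DFJ02} M.~Dyer, A.~Frieze and M.~Jerrum. On counting independent sets in sparse graphs. \emph{SIAM J. Comput.} 31 (2002), 1527--1541.

\bibitem{ES35} P.~Erd\H{o}s and G.~Szekeres. A combinatorial problem in geometry. \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{Kan26} R.~J.~Kang. Preprint refining~\cite{Ope26}, 2026. Cited as reported in~\cite{DKPS,DDMNS26}.

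\bibitem{LMRRW24} K.~Liu, S.~Mohanty, P.~Raghavendra, A.~Rajaraman and D.~X.~Wu. Locally stationary distributions: a framework for analyzing slow-mixing Markov chains. \emph{FOCS} 2024.

\bibitem{Ope26} OpenAI. A logarithmic independence bound for clique-free graphs. Preprint, 2026.

\bibitem{Saw22} W.~Sawin. An improved lower bound for multicolor Ramsey numbers and a problem of Erd\H{o}s. \emph{J. Combin. Theory Ser. A} 188 (2022), 105579.

\bibitem{She83} J.~B.~Shearer. A note on the independence number of triangle-free graphs. \emph{Discrete Math.} 46 (1983), 83--87.

\bibitem{She95} J.~B.~Shearer. On the independence number of sparse graphs. \emph{Random Structures Algorithms} 7 (1995), 269--271.

\end{thebibliography}

\end{document}
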